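\documentclass{article}
\usepackage[scale=0.72]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathscr C}
\newcommand{\lt}{\lambda_{\mathcal T}}
\newcommand{\lb}{\lambda_{\mathcal B}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title{Optimal displacement times for\\ the grass-bushes-trees process on a scale-free network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the grass-bushes-trees process, trees form a contact process, and bushes form a second contact process that can only use the vertices left free by the trees. On the erased configuration model with power law exponent $\tau\in(1,2)$, Fernley and Valesin proved that, for all birth rates, the two types cannot coexist beyond time $C\log n$. We find the optimal constant $C$. We then prove that displacement for all rates extends to $\tau=2$, which is the end of its range. There the logarithmic bound is false, and the optimal bound is $n^{C/\log\log n}$. More generally, for $\tau\ge2$ and any given rates, displacement occurs as soon as the mean degree is large enough.
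\end{abstract}

\section{Introduction and results}

In the contact process on a graph, each particle dies at rate $1$ and gives birth across each edge at rate $\lambda$. The grass-bushes-trees process $(\T_t,\B_t)_{t\ge0}$ puts two such populations in a hierarchy. The trees $\T_t$ are a contact process of rate $\lt>0$. The bushes $\B_t$ follow the same rules with rate $\lb>0$, except that they cannot be born on a tree, and are killed when a tree is born on them. On lattices the model goes back to Durrett and Swindle \cite{DSw}.

Fernley and Valesin \cite{FV} studied it on the erased configuration model $G_n$, with i.i.d.\ stub-counts whose law $p$ satisfies
\begin{equation}\label{eq_p}
p(\{k:k\ge3\})=1,\qquad p(k)\sim\beta k^{-\tau}\quad\text{as }k\to\infty,
\end{equation}
for some $\beta>0$ and $\tau>1$. We work in the same setting, and write
\[
\rho_n(t):=\sup_{(\T_0,\B_0)}\PP(\T_t\ne\varnothing,\ \B_t\ne\varnothing\mid G_n).
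\]
This is non-increasing in $t$. Limits of $\rho_n$ are taken in probability as $n\to\infty$.

The main result of \cite{FV}, their Theorem 1.1, states that if $\tau\in(1,2)$, then for all rates there is $C$ with $\rho_n(C\log n)\to0$. For $\tau\ge2$ they prove displacement only when $\lb\le\lt$, and in polynomial time. For $\tau>2$ they show that the bushes can survive exponentially long if $\lt$ is small and $\lb$ is large. The case $\tau=2$, $\lb>\lt$ is left open.

Our first result gives the exact displacement time for $\tau\in(1,2)$. Call a finite connected acyclic graph $H$ a \emph{trap}, and call $x\in H$ \emph{exposed} if $p(\deg_H(x))=0$. In particular, vertices of degree at most $2$ are exposed. The \emph{trap process} is the grass-bushes-trees process on $H$ in which, in addition, trees are planted at rate $\lt$ at each exposed vertex. Let $q_H(t)$ be the probability that it has a bush at time $t$, when started with bushes everywhere. By monotonicity $q_H$ is submultiplicative, so there is $\gamma(H)\in(0,\infty)$ with
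\begin{equation}\label{eq_gamma}
e^{-\gamma(H)t}\le q_H(t)\le e^{-\gamma(H)t+o(t)}.
\end{equation}
It is a principal eigenvalue of an explicit finite matrix. Put
\[
a:=\frac{2-\tau}{\tau-1},\qquad m:=\lfloor1/a\rfloor+1,\qquad \gamma_k:=\min_{|H|=k}\gamma(H),\qquad
C_*:=\max_{1\le k\le m}\frac{1-(k-1)a}{\gamma_k}.
\]

\begin{theorem}\label{thm_sharp}
Assume that $\tau\in(1,2)$. For all $\lt,\lb>0$,
\[
\rho_n(c\log n)\longrightarrow\begin{cases}1&\text{if }0<c<C_*,\\0&\text{if }c>C_*.\end{cases}
\]
\end{theorem}

For $\tau\le3/2$ only $k=1$ contributes, and $C_*=1/(1+\lt)$ does not depend on $\lb$.

The next two theorems concern $\tau\ge2$. Let $\mu_n:=\sum_kkp(k)$ if $\tau>2$, and $\mu_n:=\beta\log n$ if $\tau=2$. In both cases the average stub-count is asymptotic to $\mu_n$.

\begin{theorem}\label{thm_upper}
For all $\lt,\lb>0$ there are constants $\mu_0$ and $C$, depending only on these rates, with the following property. If $\tau=2$, or if $\tau>2$ and the mean of $p$ is at least $\mu_0$, then
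\[
\rho_n\big(n^{C/\log\mu_n}\big)\longrightarrow0 .
\]
\end{theorem}

\begin{theorem}\label{thm_lower}
For each $d\ge3$ there are $\lambda_0,\lambda_1,c>0$ such that, if $\tau\ge2$, $p(d)>0$, $\lt\le\lambda_0$ and $\lb\ge\lambda_1$, then
\[
\rho_n\big(n^{c/\log(\mu_n/p(d))}\big)\longrightarrow1 .
\]
\end{theorem}

\begin{remark}\rm
At $\tau=2$, the two theorems give displacement for all rates by time $n^{C/\log\log n}$, and show that only the constant $C$ can be improved. In particular, the statement of \cite[Theorem 1.1]{FV} is false at $\tau=2$, even with $\log n$ replaced by any of its powers.

For $\tau>2$, displacement fails for some rates by \cite[Theorem 1.4]{FV}; the trees can be kept alive on a star of polynomial size. So displacement in polynomial time holds for all rates if and only if $p$ has infinite mean. For fixed rates, however, the region of displacement does not stop at $\tau=2$. If $p(k)$ is proportional to $k^{-\tau}$ on $\{3,4,\dots\}$, then Theorem \ref{thm_upper} applies to every $\tau$ in some interval $[2,\tau_0)$.
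\end{remark}

One step of the proof also improves the polynomial bound of \cite[Theorem 1.2]{FV}.

\begin{proposition}\label{prop_equal}
If $\tau\ge2$ and $\lb\le\lt$, then $\rho_n((\log n)^k)\to0$ for some $k>0$.
\end{proposition}

For $\tau\ge2$ we do not determine the best constant in the exponent, and our lower bound holds only for some rates. For $\tau>2$ we do not locate the boundary between displacement and coexistence.

Our results can be compared with those of Lopes and Luczak \cite{LL}, who find the extinction time of the weaker of two SIS epidemics in a mean-field model. There the time is set by a single decay rate, whereas here it is set by rare subgraphs. Competition without recovery on the configuration model with $\tau\in(1,2)$ is studied in \cite{DHS}.

As in \cite{FV}, we divide the graph into a \emph{core} and \emph{satellites}. Their argument needs satellites of bounded size, and core vertices that have many tree neighbours at all times. The first property fails for $\tau\ge2$. The second cannot be expected of core vertices of bounded degree, which we must allow when $\tau>2$. We instead dominate the space-time clusters of tree-free core vertices by a Poisson process, in the spirit of \cite{FFG}; a different space-time domination for the contact process is in \cite{BB}. A comparison of the type introduced by McDiarmid and Kuulasmaa \cite{McD,Kuu} then replaces the core by independent long-range infections between satellites.

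For $\tau<2$, a first moment bound finishes the proof. For $\tau\ge2$, we suppress the recovery of any vertex that has living offspring. This idea comes from the modified contact process of Bhamidi, Nam, Nguyen and Sly \cite{BNNS} and the reversible growth model of Puha \cite{Puha}. The resulting chain has a product-form stationary measure, like a queueing network \cite{Kelly}, and we estimate its mass on the random graph.

Section \ref{s_prelim} collects background, and Section \ref{s_core} contains the comparison with long-range infections. Sections \ref{s_heavy} and \ref{s_light} prove the upper bounds for $\tau<2$ and $\tau\ge2$, and Section \ref{s_coex} proves the lower bounds. The required properties of $G_n$ are stated where they are used and proved in Section \ref{s_graph}.

\section{Preliminaries on the configuration model and the contact process}\label{s_prelim}

\subsection{Configuration model}

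Vertex $v\in[n]$ has $D_v$ stubs, where the $D_v$ are i.i.d.\ with law $p$, conditioned on $L:=\sum_vD_v$ being even. The stubs are paired uniformly at random, and the pairs can be revealed one at a time in any adaptive order. Deleting loops and merging parallel edges gives $G_n$. Degrees $\deg(v)\le D_v$ and adjacency $\sim$ refer to $G_n$. The parity condition has probability tending to $1/2$, so it does not affect statements that hold with high probability (whp). Throughout, $n$ is large.

We quote the following from \cite[Lemmas 3.1, 3.2, 4.1 and 6.1]{FV}.

\begin{lemma}\label{lem_quoted}
If $\tau\ge2$, then whp $G_n$ has diameter $O(\log n)$. If $\tau\in(1,2)$ and the vertices are labelled by decreasing stub-count, then whp, uniformly in $i$,
\[
D_i=(n/i)^{1/(\tau-1)}(\log n)^{O(1)},\qquad \deg(i)\le(n/i)(\log n)^{O(1)},
\]
and $i\sim j$ for all $i\ne j$ with $ij\le n(\log n)^{-10}$.
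\end{lemma}

\subsection{Contact process}

We use independent graphical constructions for the two types, each made of death marks and arrows. The contact process built from the tree construction and started from $A$ is denoted $\xi^A_t$, so $\T_t=\xi_t^{\T_0}$. There is a bush at $(x,t)$ if and only if an infection path of the bush construction leads there from $\B_0\times\{0\}$ without meeting a tree.

A star with $d$ leaves is \emph{lit} if at least $(\lt\wedge1)d/(8e)$ of its vertices carry trees. The following standard estimate is contained in \cite[Lemma 2.4]{FV} and its proof.

\begin{lemma}\label{lem_star}
There is $c=c(\lt)>0$ such that the contact process on a star with $d$ leaves, $d$ large, satisfies the following. From any non-empty state, the star is lit at time $1$ with probability at least $c$. From a lit state, with probability at least $1-e^{-cd}$, the centre is occupied during at least $3/4$ of $[j,j+1]$ for every integer $0\le j\le e^{cd}$.
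\end{lemma}

We also need two facts about a Poisson process $\Pi_\nu$ of finite intensity $\nu$; see \cite[Chapters 19 and 20]{LP}. Let $F$ and $\Psi$ be bounded and measurable. If $F$ is increasing and $\Psi$ is decreasing, then the Harris--FKG inequality gives
\begin{equation}\label{eq_fkg}
\EE[F(\Pi_\nu)\Psi(\Pi_\nu)]\le\EE[F(\Pi_\nu)]\,\EE[\Psi(\Pi_\nu)].
\end{equation}
For any $F$ as above and $\nu_u=(1-u)\nu_0+u\nu_1$,
\begin{equation}\label{eq_russo}
\frac{\mathrm d}{\mathrm du}\EE[F(\Pi_{\nu_u})]=\int\EE[F(\Pi_{\nu_u}+\delta_x)-F(\Pi_{\nu_u})]\,(\nu_1-\nu_0)(\mathrm dx).
\end{equation}

\section{Crossing the core}\label{s_core}

In this section $G=(V,E)$ is a deterministic graph on $n$ vertices. Put
\[
\Lambda:=\lt+\lb,\qquad b:=\max\{1,\lb,256\Lambda/\lt^2\},\qquad N:=\lceil(\log n)^2\rceil .
\]

\subsection{Links and chains}

\begin{definition}
Let $R\ge8b$ and $\C\subseteq V$, and let $h_v$ be the number of neighbours of $v$ in $\C$. We call $\C$ an \emph{$R$-core} if
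\begin{itemize}
\item[\rm(C1)] $h_v\ge1$ and $h_v^2\ge R\deg(v)$ for all $v\in\C$;
\item[\rm(C2)] every $A\subseteq\C$ with $|A|\le2N$ spans at most $\frac14\sum_{v\in A}h_v$ edges.
\end{itemize}
We write $W:=V\setminus\C$. The components of the graph induced on $W$ are the \emph{satellites}.
\end{definition}

Fix an $R$-core. Condition (C1) implies $h_v\ge R$. Set
\[
r_v:=\frac{\lt h_v}{8}\ge\frac{\lt R}{8}\ge1,\qquad \Delta:=\frac{24\log n}{\lt R}\le3\log n.
\]
Let $\zeta_t$ be the contact process on the graph induced on $\C$, built from the tree construction, with $\zeta_0=\C$. If $\T_s\supseteq\zeta_s$, then the same holds at all later times. An \emph{open path} is an infection path of the bush construction that never meets $\zeta$.

A \emph{route} is a walk $\omega=(x,v_1,\dots,v_\ell,y)$ with $x,y\in W$, $v_i\in\C$ and $0\le\ell=\ell(\omega)\le N$. It is \emph{long} if $\ell\ge1$. Its weight is
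\[
g(\omega):=b\prod_{i=1}^{\ell}\frac b{h_{v_i}^2},
\]
which is invariant under reversal. Summing over the successive steps of the walk, and using (C1) and $b/R\le1/8$, gives
\begin{equation}\label{eq_routes}
\sum_{\omega\text{ from }x}\ell(\omega)g(\omega)\le2b^2\sum_{v\in\C,\,v\sim x}\frac{\deg(v)}{h_v^2}\le\frac{2b^2\deg(x)}R.
\end{equation}

On each long route $\omega$ from $x$ to $y$ we place an independent Poisson process of \emph{links}. They leave $x$ at rate $g(\omega)$, and reach $y$ after independent random durations. The law of a duration is that of $X-X'$ given $X>X'$. Here $X$ and $X'$ are independent, and each is a sum of independent exponential variables of rates $2r_{v_1},\dots,2r_{v_\ell}$. The links are independent of the graphical constructions.

A \emph{local relation} is a random relation $(x,s)\rightsquigarrow(y,s')$ on $W\times[0,\infty)$ that requires $s\le s'$ and is a measurable function of the following marks only: the death marks in $W$, the tree arrows pointing into $W$, and the bush arrows with both ends in $W$. A path \emph{respects} it if $(x,s)\rightsquigarrow(y,s')$ whenever the path runs inside $W$ from $(x,s)$ to $(y,s')$.

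A \emph{chain} over $[t_0,t_1]$ is a sequence $(x_i,s_i)\rightsquigarrow(y_i,s_i')$, $0\le i\le j$, such that $s_0\in[t_0,t_0+\Delta]$, $s_j'\in[t_1-\Delta,t_1]$, and for each $i\geq1$ a link of duration at most $\Delta$ leads from $(y_{i-1},s'_{i-1})$ to $(x_i,s_i)$.

\begin{proposition}\label{prop_chain}
Let $0\le t_0<t_0+2\Delta<t_1\le n$. For every local relation,
\[
\PP(\text{some open path over $[t_0,t_1]$ respects }\rightsquigarrow)\le\PP(\text{there is a chain over }[t_0,t_1])+o(1).
\]
Moreover, with probability $1-o(1)$, no core vertex is vacant in $\zeta$ throughout a subinterval of $[0,t_1]$ longer than $\Delta$. The error terms depend only on $n$ and the rates.
\end{proposition}

\subsection{Clearings}

Fix a time horizon $t$. A \emph{gap} is a pair $(v,I)$, where $v\in\C$ and $I$ is a maximal subinterval of $[0,t]$ on which $v\notin\zeta$. A gap at $v$ that is still open at time $t$ is prolonged by an independent exponential time of rate $8r_v$. The \emph{overlap} $o_{ij}$ of gaps $(v_i,I_i)$ and $(v_j,I_j)$ is $|I_i\cap I_j\cap[0,t]|$ if $v_i\sim v_j$, and $0$ otherwise.

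Each core edge carries a Poisson process of \emph{bonds} of rate $2\Lambda$. It consists of the bush arrows in both directions, together with independent extra points of rate $2\lt$. Two gaps at adjacent vertices are \emph{joined} if a bond on their edge falls in $I_i\cap I_j\cap[0,t]$. Given the gaps, pairs are joined independently, with probabilities $1-e^{-2\Lambda o_{ij}}$. The resulting connected sets of gaps are the \emph{clearings}.

We parametrize a gap by its vertex, its starting time in $[0,t]$ and its length, and use counting and Lebesgue measure for these. Define a measure $z$ on non-empty finite sets of gaps in which gaps at the same vertex are disjoint. On sets of $k$ gaps its density is
\[
\frac1{k!}\prod_{i=1}^k8r_{v_i}e^{-(8r_{v_i}-1)|I_i|}\cdot\exp\Big(2\lt\sum_{i<j}o_{ij}\Big)\cdot\PP(\text{the joins connect these $k$ gaps}).
\]
Since $\sum_{i<j} o_{ij}\le|E|t$, this measure is finite.

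\begin{lemma}\label{lem_poisson}
For every bounded increasing $F$, we have $\EE[F(\text{set of clearings})]\le\EE[F(\Pi_z)]$.
\end{lemma}

\begin{proof}
When the set of vacant core vertices is $A$, and $A$ spans $e(A)$ edges, the total jump rate of $\zeta$ is
\[
|\C|-|A|+\sum_{v\in A}8r_v-2\lt e(A).
\]
A gap opens at rate $1$. A gap at $v$ closes at rate $8r_v$ times the fraction of core neighbours of $v$ that are occupied. The set of gaps therefore has density proportional to
\[
\prod_i8r_{v_i}e^{-(8r_{v_i}-1)|I_i|}\cdot\exp\Big(2\lt\sum_{i<j}o_{ij}\Big)\cdot\Psi .
\]
Here $\Psi$ is the product of three terms: the indicator that gaps at the same vertex are disjoint, the product of the occupied fractions at all closing times before $t$, and $\prod_ie^{-|I_i\setminus[0,t]|}$. Thus $\Psi\in[0,1]$, and $\Psi$ can only decrease when gaps are added.

Given the gaps, a prescribed partition is the partition into clearings when each class is connected and no pair in different classes is joined. Each pair in different classes contributes $e^{-2\Lambda o_{ij}}$, which turns its factor $e^{2\lt o_{ij}}$ into $e^{-2\lb o_{ij}}\le1$. So, with respect to the law of $\Pi_z$, the set of clearings has density proportional to
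\[
\Psi\prod_{i<j\text{ in different clearings}}e^{-2\lb o_{ij}}.
\]
This decreases when a clearing is added, and \eqref{eq_fkg} applies.
\end{proof}

Next we estimate $z$ on sets of $k\le2N$ gaps. Applying (C2) at each time gives $2\lt\sum_{i<j}o_{ij}\le4\sum_ir_{v_i}|I_i|$. A union bound over spanning trees $\mathfrak t$ of $[k]$ then shows that the density of $z$ is at most
\begin{equation}\label{eq_treebound}
\frac1{k!}\sum_{\mathfrak t}\prod_{i=1}^k8r_{v_i}e^{-3r_{v_i}|I_i|}\prod_{ij\in\mathfrak t}2\Lambda|I_i\cap I_j|\one\{v_i\sim v_j\}.
\end{equation}

Let $\Theta(v,I)$ be the integral over all finite rooted trees of gaps with root $(v,I)$, with the following weights. Edges are weighted as in \eqref{eq_treebound}. Each non-root gap $(w,J)$ has weight $16r_we^{-2r_w|J|}$, which is its weight in \eqref{eq_treebound} multiplied by $2e^{r_w|J|}$. As usual, we divide by the factorial of the number of non-root gaps, and we let their starting times range over $\mathbb R$. We claim that
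\begin{equation}\label{eq_theta}
\Theta(v,I)\le e^{r_v|I|}.
\end{equation}
Suppose this holds when the depth is restricted to at most $d$. Integrating $|I\cap J|$ over the starting time of $J$ gives $|I||J|$. By the exponential formula, the logarithm of the integral for depth at most $d+1$ is bounded by
\[
\sum_{w\in\C,\,w\sim v}\int_0^\infty2\Lambda|I|u\cdot16r_we^{-r_wu}\dd u=32\Lambda|I|\sum_{w\in\C,\,w\sim v}\frac1{r_w}\le\frac{2048\Lambda}{\lt^2R}\,r_v|I|\le r_v|I|.
\]
This proves \eqref{eq_theta} by induction. Integrating over the root as well, we obtain
\begin{equation}\label{eq_mass}
\int_{k\le2N}2^k\exp\Big(\sum_ir_{v_i}|I_i|\Big)\dd z\le16nt.
\end{equation}

Call a clearing \emph{small} if it has at most $N$ gaps and their total length is at most $\Delta$.

\begin{lemma}\label{lem_small}
For any horizon $t\le n$, all clearings are small with probability $1-o(1)$.
\end{lemma}

\begin{proof}
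Let $M_s$ be the largest number of gaps in a clearing for the horizon $s$. Lemma \ref{lem_poisson} and \eqref{eq_mass} give $\PP(N<M_s\le2N)\le16ns2^{-N}$. Once $M_s$ is positive, it at most doubles at each jump, and it jumps at rate $O(n^2)$. So after first exceeding $N$, it stays in $(N,2N]$ for a time $n^{-3}$ with probability at least $1/2$. Hence
\[
\PP(M_t>N)\le2n^3\int_0^{t+1}16ns2^{-N}\dd s=o(1).
\]
By the same two results, a clearing with at most $N$ gaps and total length above $\Delta$ exists with probability at most $16nte^{-\lt R\Delta/8}\le16/n$.
\end{proof}

\subsection{Proof of the comparison}

\begin{proof}[Proof of Proposition \ref{prop_chain}]
Take the horizon $t_1$. The second assertion follows from Lemma \ref{lem_small}. For the first we condition on the local relation, which is independent of the clearings and of the bush arrows between $\C$ and $W$.

\emph{Step 1: blocks.} Consider a small clearing. Suppose a bush arrow from $x\in W$ enters one of its gaps at time $s$, and a bush arrow leaves one of its gaps for $y\in W$ at time $s'>s$. We then draw a link from $(x,s)$ to $(y,s')$; its duration is at most $\Delta$. The set of all these links is the \emph{block} of the clearing. Given the clearings, the blocks are independent. For a collection of blocks, let $F$ be the indicator that there is a chain using at most one link from each block.

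Each excursion of an open path into $\C$ stays within one clearing. If all clearings are small, the path therefore visits $W$ during both $[t_0,t_0+\Delta]$ and $[t_1-\Delta,t_1]$. Follow it between two such visits, and whenever it enters a clearing, skip to its last exit from that clearing. If the path respects $\rightsquigarrow$, this shows that $F=1$. By Lemmas \ref{lem_poisson} and \ref{lem_small}, the probability to be bounded is at most $\EE[F(\Pi_{\nu_0})]+o(1)$. Here $\nu_0$ is the intensity of the blocks obtained by marking the small clearings of $\Pi_z$ with independent arrows.

\emph{Step 2: splitting the blocks.} Let $\nu_1$ be the mean measure of the individual links in $\Pi_{\nu_0}$, each regarded as a block with one element. Since a chain uses at most one link from a block $B$, every configuration $\eta$ satisfies
\[
F(\eta+\delta_B)-F(\eta)\le\sum_{e\in B}\big(F(\eta+\delta_{\{e\}})-F(\eta)\big).
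\]
So the derivative in \eqref{eq_russo} is non-negative, and $\EE[F(\Pi_{\nu_0})]\le\EE[F(\Pi_{\nu_1})]$.

\emph{Step 3: the intensity of links.} We bound the density of $\nu_1$ at a link from $(x,s)$ to $(y,s')$ using \eqref{eq_treebound}. In the spanning tree, the entry and exit gaps are connected by a path of gaps $(v_1,I_1),\dots,(v_\ell,I_\ell)$, and $\omega=(x,v_1,\dots,v_\ell,y)$ is a long route. By \eqref{eq_theta}, the branches hanging from the $i$th gap contribute at most $e^{r_{v_i}|I_i|}$. Write
\[
|I_i\cap I_{i+1}|=\int\one\{s_i\in I_i\cap I_{i+1}\}\dd s_i,\qquad s_0:=s,\qquad s_\ell:=s'.
\]
The $i$th gap must contain $s_{i-1}$ and $s_i$. With $r=r_{v_i}$ and $\delta=|s_i-s_{i-1}|$, integrating over this gap gives at most
\[
\int_\delta^\infty(u-\delta)\,8re^{-2ru}\dd u=\frac2{r^2}\cdot re^{-2r\delta}.
\]
The last factor is the density of the difference of two independent exponential variables of rate $2r$. The route $\omega$ therefore contributes at most the density of $X-X'$ at $s'-s$, multiplied by
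\[
\lb^2(2\Lambda)^{\ell-1}\prod_{i=1}^\ell\frac2{r_{v_i}^2}\le\lb\prod_{i=1}^\ell\frac{256\Lambda}{\lt^2h_{v_i}^2}\le g(\omega).
\]
Thus $\nu_1$ is bounded by the intensity of the links in the definition of a chain.
\end{proof}

\section{No coexistence: the case $\tau\in(1,2)$}\label{s_heavy}

Here we prove the upper bound in Theorem \ref{thm_sharp}. Vertices are labelled by decreasing stub-count.

\subsection{Graph conditions}

\begin{lemma}\label{lem_sat}
Let $\epsilon>0$ be small and put $a_\epsilon:=a-3\epsilon/(\tau-1)$. Whp, every component of the multigraph induced on $\{i>n^{1-\epsilon}\}$ has at most $m$ vertices and has no cycles, loops or parallel edges. Moreover, for each $k\le m$, at most $n^{1-(k-1)a_\epsilon}$ components have $k$ vertices.
\end{lemma}

Fix $c>C_*$. Choose $\epsilon<1/20$ so small that Lemma \ref{lem_sat} applies to both $\epsilon$ and $2\epsilon$, and
\begin{equation}\label{eq_eps}
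1-(k-1)a_\epsilon<c\gamma_k\qquad\text{for all }k\le m.
\end{equation}
Fix a graph satisfying these conclusions and those of Lemma \ref{lem_quoted}. As in \cite{FV}, let $\C:=\{i\le n^{1-\epsilon}\}$. For $i\in\C$, Lemma \ref{lem_quoted} gives $h_i\ge(n/i)^{9/10}$, and hence $\deg(i)/h_i^2\le(n/i)^{-3/4}$. So $\C$ is an $R$-core with $R=n^{3\epsilon/4}$, where (C2) holds because $h_i\ge8N$. In particular $\Delta\le n^{-\epsilon/2}$.

A vertex $x\in W$ has degree at most $n^{\epsilon+o(1)}$, and at most $m$ of its neighbours have labels above $n^{1-2\epsilon}$. By \eqref{eq_routes}, every satellite $S$ satisfies
\begin{equation}\label{eq_out}
\sum_{\omega\text{ long, from }S}g(\omega)\le2b^2m\big(mn^{-3\epsilon/4}+n^{\epsilon+o(1)}n^{-3\epsilon/2}\big)\le n^{-\epsilon/3}.
\end{equation}

Each satellite $S$ is a trap. If $x\in S$ is exposed, then $D_x\ne\deg_S(x)$, so $x$ has a neighbour in the core. We fix one and call it $u_x$. Every trap has an exposed vertex, so every vertex is within distance $m$ of $\C$.

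\subsection{Proof of extinction of bushes}

Put $t_0:=(\log n)^{1/2}$ and $t_1:=c\log n$.

\begin{lemma}\label{lem_heavycouple}
Uniformly in $\T_0$, we have $\PP(\T_{t_0}\ne\varnothing,\ \T_{t_0}\not\supseteq\zeta_{t_0})=o(1)$.
\end{lemma}

\begin{proof}
Let $Q:=\{i\le n^{\epsilon/2}\}$ and $q:=|Q|$. Each vertex of $Q$ is adjacent to all other core vertices. Run the contact process on the core from one vertex. Let $Y$ be its number of trees in $Q$, and let $f:=2^{-Y}\one\{\text{it is alive}\}$. With $\kappa:=\lt/9$, the drift of $f$ is at most
\[
\big(Y-\tfrac12\lt(Y\vee1)(q-Y)\big)f\le-\kappa qf+(1+\kappa)q2^{-3q/4},
\]
as one checks separately for $Y\le3q/4$ and $Y>3q/4$. At time $s:=1/\kappa$ we thus have $\EE f\le e^{-q}+(1+s)2^{-3q/4}$. So the probability that the process is alive at time $s$ with $Y\le q/2$ is $o(1/n)$.

Apply this forwards from $(x,0)$, and to the dual processes from all the points $(y,2s)$, $y\in\C$. Two sets that each contain more than half of $Q$ intersect. Hence, with probability at least $e^{-s}-o(1)$, the core process started from $x$ agrees at time $2s$ with the one started from $\C$.

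From any non-empty state, there is a tree in the core one time unit later with probability bounded below. So each interval of length $2s+1$ that begins with $\T\neq\varnothing$ ends with $\T\supseteq\zeta$ with probability bounded below. The number of such intervals in $[0,t_0]$ tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp} for $c>C_*$]
We construct the trap process on a satellite $S$ from the marks inside $S$, planting a tree at an exposed vertex $x$ at each tree arrow from $u_x$ to $x$. Such an arrow is a \emph{failure} if $u_x\notin\zeta$ at that time.

Whp every vertex has at most $(\log n)^2$ tree death marks in $[0,t_1]$. By Proposition \ref{prop_chain}, each core vertex is then whp vacant in $\zeta$ for a total time at most $\Delta(\log n)^2$. Given such a $\zeta$, the number of failures of $S$ in $[0,t_1]$ is Poisson with mean at most $n^{-\epsilon/3}$. So whp every satellite has at most $M:=\lceil6/\epsilon\rceil$ failures.

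Call an interval \emph{passable} for $S$ if it can be cut into at most $M+1$ pieces with the following property: on each piece, the trap process started from all bushes, and using the marks in the interior of the piece, keeps a bush throughout. Declare $(x,s)\rightsquigarrow(y,s')$ if $x$ and $y$ lie in the same satellite and $[s,s']$ is passable for it. This is a local relation.

Suppose that $\T_{t_0}\supseteq\zeta_{t_0}$. Between failures after time $t_0$, the trees of a trap process started without trees are contained in $\T$. So if no satellite has more than $M$ failures, the line of ancestors of a bush at time $t_1$ is an open path over $[t_0,t_1]$ that respects $\rightsquigarrow$. By Lemma \ref{lem_heavycouple} and Proposition \ref{prop_chain}, it remains to show that chains are unlikely.

By monotonicity, subintervals of passable intervals are passable. Round the ends of the pieces inwards to integers, take a union bound over the $(\log n)^{O(1)}$ possible results, and use \eqref{eq_gamma}. Uniformly in $S$ and $I\subseteq[0,t_1]$, this gives
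\[
\PP(I\text{ is passable for }S)\le n^{o(1)}e^{-\gamma_{|S|}|I|}.
\]

Now fix $j$ links that could form a chain through the satellites $S_0,\dots,S_j$. They determine $j+1$ disjoint subintervals of $[t_0+\Delta,t_1-\Delta]$ that must be passable, of total length at least $t_1-t_0-(j+2)\Delta$. Disjoint intervals are independent, so the probability that all are passable is at most
\[
\big(n^{o(1)}\big)^{j+1}\sum_{i=0}^je^{-\gamma_{|S_i|}t_1},
\]
where the $o(1)$ does not depend on $j$. Given $i$ and $S_i$, the expected number of such sequences of links is at most $(t_1n^{-\epsilon/3})^j$. This follows from \eqref{eq_out}, by summing outwards from $S_i$ in both directions and using the invariance of $g$ under reversal. Therefore
\[
\PP(\text{there is a chain})\le\sum_Se^{-\gamma_{|S|}t_1}\sum_{j\ge0}(j+1)\big(n^{o(1)}\big)^{j+1}(t_1n^{-\epsilon/3})^j\le\sum_{k=1}^mn^{1-(k-1)a_\epsilon-c\gamma_k+o(1)},
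\]
which tends to $0$ by \eqref{eq_eps}.
\end{proof}

\section{No coexistence: the case $\tau\ge2$}\label{s_light}

Here we prove Theorem \ref{thm_upper} and Proposition \ref{prop_equal}. Put
\[
K:=\mu_n^{1/5},\qquad R:=K/400,\qquad \|U\|:=\sum_{y\in U}(1+D_y/K)\quad\text{for }U\subseteq V.
\]
In the proof of the theorem, $K$ exceeds a large constant depending only on $b$. This determines $\mu_0$, and it is automatic for large $n$ when $\tau=2$.

\subsection{Graph conditions}

A \emph{skeleton} $T$ consists of a subset of $W$, a root in this subset, and for each other vertex $y$ of the subset a route to $y$ from a \emph{parent} in the subset. We require that following parents always leads to the root. We also write $T$ for the subset. The weight $w(T)$ is the product of the weights $g$ of the routes. Let $\overline T$ be the union of the satellites that meet $T$, and call $T$ \emph{saturated} if $T=\overline T$ as sets.

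\begin{lemma}\label{lem_good}
If $K$ is large enough, then whp $G_n$ has an $R$-core such that every satellite $S$ spans at most $2|S|$ edges, and
\[
\sum_{T\text{ saturated}}w(T)K^{\|T\|}\le n^2 .
\]
\end{lemma}

\begin{lemma}\label{lem_near}
For every $\tau\ge2$, whp each vertex of $G_n$ is within distance $O(\log\log n)$ of a vertex of degree at least $(\log n)^2$.
\end{lemma}

\subsection{The trees forget their initial state}

The last paragraph of the next proof is the duality argument of \cite[Section 4]{FV}. Passing through intermediate stars is what reduces the time from polynomial to polylogarithmic.

\begin{lemma}\label{lem_couple}
There is $k$ such that, with $t_0:=(\log n)^k$, whp $G_n$ satisfies
\[
\PP\big(\xi^A_{t_0}\in\{\varnothing,\xi^V_{t_0}\}\text{ for all }A\subseteq V\big)=1-o(1).
\]
\end{lemma}

\begin{proof}
Call a vertex a \emph{hub} if its degree is at least $(\log n)^2$, and fix a hub $v^*$. Suppose there is a tree within distance $O(\log\log n)$ of a given hub. By Lemma \ref{lem_star}, the star of that hub is lit within time $O(\log\log n)$ with probability at least $(\log n)^{-O(1)}$. By Lemma \ref{lem_near} and repeated trials, there is $s=(\log n)^{O(1)}$ such that, except with probability $n^{-3}$, the process $\xi^x$ has died or has lit some hub by time $s$.

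Except with probability $e^{-c(\log n)^2}$, a lit star retains a tree until time $n$. Hence, after enlarging $s$, a lit hub lights any given hub at distance $O(\log\log n)$ within time $s$, except with probability $n^{-3}$. By Lemmas \ref{lem_quoted} and \ref{lem_near}, any hub is connected to $v^*$ by $O(\log n)$ such steps. Choose $k$ large. Except with probability $o(1/n)$, the process $\xi^x$ then either dies or lights $v^*$ by time $t_0/3$. In the second case, by Lemma \ref{lem_star}, it occupies $v^*$ during more than half of $[t_0/3,2t_0/3]$, again except with probability $o(1/n)$.

The same holds for the dual process from each $(y,t_0)$. So with probability $1-o(1)$, every forward process that survives meets every dual process that survives, at $v^*$. This is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_equal}]
By monotonicity we may take $\lb=\lt$. The law of the process is then unchanged if both types use the same graphical construction, and in that case $\B_t\subseteq\xi^V_t\setminus\T_t$. Now apply Lemma \ref{lem_couple}.
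\end{proof}

\subsection{The link process}

Fix a graph as in Lemma \ref{lem_good}. By lack of memory, the duration of a link on $\omega$ can be generated as follows. A \emph{seed} starts in a random stage $J\in\{1,\dots,\ell\}$, namely the stage that $X$ is in at time $X'$, given $X>X'$. It then passes through the stages $J,\dots,\ell$, leaving stage $i$ at rate $2r_{v_i}$.

The \emph{link process} is the following Markov chain of infected vertices in $W$ and seeds. An infected vertex recovers at rate $1$, and emits a seed at rate $g(\omega)$ on each route $\omega$ that starts from it. On leaving its last stage, or immediately if $\ell=0$, the seed \emph{lands}: it infects the end of $\omega$ and disappears. Let $Z_t$ be the number of infected vertices plus the number of seeds. Put
\[
C_1:=800b^2,\qquad C_2:=1+2C_1,\qquad C_3:=C_1+2\log(1+b).
\]
By \eqref{eq_routes}, for every $U\subseteq W$,
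\begin{equation}\label{eq_C1}
\sum_{\omega\text{ from }U}\ell(\omega)g(\omega)\le C_1\|U\|.
\end{equation}

\begin{lemma}\label{lem_product}
Started from a single infected vertex $x$, the link process satisfies
\[
\EE\int_0^\infty Z_t\dd t\le\sum_{T\text{ rooted at }x}w(T)e^{C_2\|T\|}.
\]
\end{lemma}

\begin{proof}
We modify the process so that the infected vertices form a skeleton $T$ rooted at $x$. When a seed on $\omega$ lands at $y\notin T$, we attach $y$ to $T$ by $\omega$. A vertex is \emph{removable} if it has no children and none of its seeds is in flight, and only removable vertices may recover. Using the same clocks, the modified process dominates the link process. We add a jump at rate $1$ from the empty state to the state with $T=\{x\}$ and no seeds.

For a long route $\omega$ and a stage $i$, put $m_{\omega,i}:=g(\omega)\PP(J\le i)/(2r_{v_i})$. Then
\begin{equation}\label{eq_traffic}
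2r_{v_i}m_{\omega,i}=g(\omega)\PP(J=i)+2r_{v_{i-1}}m_{\omega,i-1},\qquad 2r_{v_\ell}m_{\omega,\ell}=g(\omega),
\end{equation}
where the term with index $i-1$ is absent for $i=1$. Let $\sigma_{\omega,i}$ be the number of seeds in stage $i$ of $\omega$. Define
\[
\pi(\varnothing):=1,\qquad\pi(T,\sigma):=w(T)\prod_{\omega\text{ from }T}\ \prod_{i=1}^{\ell(\omega)}\frac{m_{\omega,i}^{\sigma_{\omega,i}}}{\sigma_{\omega,i}!}.
\]
We claim that $\pi$ is invariant. Balance at $\varnothing$ is clear. At a state $(T,\sigma)$, count emissions on short routes with both ends in $T$ as loops. After division by $\pi(T,\sigma)$, the incoming flows are as follows.
\begin{itemize}
\item Arrivals of a seed in stage $i$ of $\omega$ contribute $2r_{v_i}\sigma_{\omega,i}$, by the first identity in \eqref{eq_traffic}. This is the rate at which seeds leave that stage.
\item For each removable vertex, the jump that attaches it contributes $1$. This follows from the second identity in \eqref{eq_traffic}, or directly for a short route or the root. It is the recovery rate of that vertex.
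\item Each route $\omega$ from $T$, with end $y$, contributes $g(\omega)$. If $y\in T$, this flow comes from a seed on $\omega$ landing without effect. If $y\notin T$, it comes from the recovery of $y$, attached by $\omega$. It is the emission rate on $\omega$.
\end{itemize}
This accounts for all incoming and outgoing jumps, and proves the claim.

The measure $\pi$ is finite. The chain is irreducible, and it does not explode because the total emission rate is bounded. So the expected time spent at $(T,\sigma)$ during an excursion from $\varnothing$ is $\pi(T,\sigma)$. Let $m(T)$ be the sum of $m_{\omega,i}$ over all stages of all routes from $T$. By \eqref{eq_C1}, $m(T)\le C_1\|T\|$. Finally,
\[
\sum_\sigma\pi(T,\sigma)(|T|+|\sigma|)=w(T)e^{m(T)}(|T|+m(T))\le w(T)e^{C_2\|T\|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_sum}
For every $x\in W$, we have $\sum_{T\text{ rooted at }x}w(T)e^{C_2\|T\|}\le1+n^{4(C_2+C_3)/\log K}$.
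\end{lemma}

\begin{proof}
All sums are over skeletons rooted at $x$. We interpolate between the two bounds
\begin{equation}\label{eq_two}
\sum_Tw(T)(K/2)^{\|\overline T\|}\le n^2,\qquad\sum_Tw(T)e^{-C_3\|\overline T\|}\le1.
\end{equation}

For the first, extend $T$ by short routes to a saturated skeleton on $\overline T$. This does not decrease the weight, as $b\ge1$. Each saturated skeleton arises from at most $2^{|\overline T|}$ skeletons $T$, so Lemma \ref{lem_good} gives the bound.

For the second, put on each long route $\omega$ an independent Poisson number of tokens with mean $g(\omega)$. Let $\Omega$ be the set of long routes of a skeleton $T$; it determines $\overline T$. Let $E_\Omega$ be the event that each route in $\Omega$ has one token, and no other route from $\overline T$ has any. By \eqref{eq_C1},
\[
\PP(E_\Omega)\ge e^{-C_1\|\overline T\|}\prod_{\omega\in\Omega}g(\omega).
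\]
On $E_\Omega$, the set $\overline T$ is exactly the set reachable from $x$ along edges of $W$ and routes with tokens. So the tokens determine $\Omega$, and the events $E_\Omega$ are disjoint. Given $\Omega$, the skeleton is determined by its set of edges in $W$, and $\overline T$ spans at most $2|\overline T|$ edges. Summing the weights of these edge sets gives at most $(1+b)^{2|\overline T|}$. This proves the second bound.

Now let $k:=4\log n/\log K$. By the second bound in \eqref{eq_two}, the skeletons with $\|\overline T\|\le k$ contribute at most $e^{(C_2+C_3)k}$. By the first, the others contribute at most $n^2(2e^{C_2}/K)^k\le1$, provided $K\ge4e^{2C_2}$.
\end{proof}

\subsection{Proof of extinction of bushes}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Let $A:=N+1+n^{4(C_2+C_3)/\log K}$. A seed lands after a mean time at most $N$. The link process is additive, so by Lemmas \ref{lem_product} and \ref{lem_sum} we have $\EE\int_0^\infty Z_s\dd s\le AZ_0$ from any initial state. By the Markov property, $\psi(u):=\int_u^\infty\EE Z_s\dd s$ satisfies $\psi(u)\le A\,\EE Z_u=-A\psi'(u)$. Consequently
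\begin{equation}\label{eq_decay}
\PP(Z_{u+1}>0)\le\psi(u)\le Ae^{-u/A}\,\EE Z_0 .
\end{equation}

Take $t_0$ from Lemma \ref{lem_couple}, and put $t_1:=t_0+2\Delta+1+5A\log n$ and $C:=20(C_2+C_3)+1$. Since $n^{1/\log\mu_n}$ exceeds every power of $\log n$, we have $t_1\le n^{C/\log\mu_n}$. This is at most $n$ if we take $\mu_0\ge e^C$.

Declare $(x,s)\rightsquigarrow(y,s')$ if an infection path of the bush construction joins these points inside $W$. Every open path respects this local relation. By Lemma \ref{lem_couple}, outside an event of probability $o(1)$, the survival of the trees implies $\T_{t_0}=\xi^V_{t_0}\supseteq\zeta_{t_0}$. Proposition \ref{prop_chain} now gives, uniformly in the initial state,
\[
\PP(\T_{t_1}\ne\varnothing,\ \B_{t_1}\ne\varnothing)\le\PP(\text{there is a chain over }[t_0,t_1])+o(1).
\]
Start the link process at time $t_0+\Delta$, with all of $W$ infected and with a seed for each link then in flight. By \eqref{eq_routes}, $\EE Z_0\le n^3$. Since $b\ge\lb$, we can couple so that a chain keeps this process alive until time $t_1-\Delta$. By \eqref{eq_decay} with $u=5A\log n$, this has probability at most $An^{-2}\le1/n$.
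\end{proof}

\section{Coexistence in traps}\label{s_coex}

This section proves the two lower bounds.

\subsection{Graph conditions}

\begin{lemma}\label{lem_copies}
Let $\tau\in(1,2)$, and let $H$ be a trap with $k$ vertices, where $(k-1)a<1$. Whp, $G_n$ contains $n^{1-(k-1)a-o(1)}$ disjoint induced copies of $H$, with bounded stub-counts, such that the only edges leaving a copy join its exposed vertices to vertex $1$.
\end{lemma}

\begin{lemma}\label{lem_path}
Let $\tau\ge2$ and $p(d)>0$. Whp, $G_n$ contains a path of $\lfloor\log n/(3\log(\mu_n/p(d)))\rfloor$ vertices with stub-count $d$.
\end{lemma}

\subsection{Proof of coexistence}

\begin{proof}[Proof of Theorem \ref{thm_sharp} for $c<C_*$]
Choose $k$ and a trap $H$ with $k$ vertices such that $c\gamma(H)<1-(k-1)a$. Start with trees on the core of Section \ref{s_heavy} and bushes elsewhere. Vertex $1$ and its core neighbours form a lit star of polynomial size, so whp the trees survive until time $c\log n$.

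In each copy from Lemma \ref{lem_copies}, let every tree arrow from vertex $1$ plant a tree. This can only remove bushes, and it turns the copies into independent trap processes. By \eqref{eq_gamma}, each has a bush at time $c\log n$ with probability at least $n^{-c\gamma(H)}$. The number of copies is of larger order than $n^{c\gamma(H)}$, so whp one of them does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Let $x_1,\dots,x_k$ be the path from Lemma \ref{lem_path}, and note that $k\le\log n$. Start with bushes on the path and trees elsewhere. By Lemmas \ref{lem_near} and \ref{lem_star}, whp the trees survive until time $n$.

Fix $s\ge1$. For $1\le i<k$ and $j\ge0$, call $(i,j)$ \emph{good} if the following hold.
\begin{itemize}
\item No tree arrow points into $x_i$ or $x_{i+1}$ during $[(j-1)^+s,(j+1)s]$. If $j\ge1$, both vertices have a tree death mark in $[(j-1)s,js]$.
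\item Within the edge $\{x_i,x_{i+1}\}$, the bush construction has infection paths from each endpoint at time $js$ to each endpoint at time $(j+1)s$.
\end{itemize}
These events are $1$-dependent. We can make their probabilities as close to $1$ as we like by choosing $s$ large, then $\lt$ small and $\lb$ large, all depending only on $d$. If $(i,j)$ is good and the $i$th edge has a bush at time $js$, then both its endpoints have bushes at time $(j+1)s$. So the bushes survive along any path of good sites that starts at level $0$ and has steps $(i,j)\to(i\pm1,j+1)$.

By \cite{LSS}, the good sites dominate independent sites of density close to $1$. For such oriented percolation in a strip of width $k$, there is an absolute constant $c'\in(0,1)$ such that a path from level $0$ to level $\lceil e^{c'k}\rceil$ exists with probability tending to $1$ as $k\to\infty$. This is the standard contour estimate; see \cite{Dur,DSc}. The theorem follows with $c=c'/4$.
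\end{proof}

\section{Proof of graph conditions}\label{s_graph}

We always condition on typical stub-counts, so that probabilities refer to the pairing.

\subsection{The case $\tau\in(1,2)$}

By Lemma \ref{lem_quoted}, both $L$ and $D_1$ are $n^{1+a+o(1)}$.

\begin{proof}[Proof of Lemma \ref{lem_sat}]
Vertices with labels above $n^{1-\epsilon}$ have stub-counts at most $n^{\epsilon/(\tau-1)+o(1)}$. Put $a':=a-2\epsilon/(\tau-1)$. For fixed $j$, any $j$ prescribed edges among these vertices are present with probability at most $n^{-j(1+a')+o(1)}$. So the expected number of connected acyclic subgraphs on $k$ of these vertices is at most $n^{1-(k-1)a'+o(1)}$. For $k=m+1$ and small $\epsilon$ this tends to $0$, since $ma>1$. For $2\le k\le m$, Markov's inequality gives the stated count, and $k=1$ is trivial. Finally, the expected number of cycles of length $k\le m$, including $k=1,2$, is at most $n^{-ka'+o(1)}$.
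\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_copies}]
For $x\in H$ choose $d_x$ with $p(d_x)>0$, where $d_x=\deg_H(x)$ if $x$ is not exposed, and $d_x>\deg_H(x)$ otherwise. Choose disjoint pools of vertices, one for each $x$, of size linear in $n$ and with stub-count $d_x$. Fix one way of realizing the edges of $H$ by stubs, and let $e:=\sum_x(d_x-\deg_H(x))$.

For each choice of one vertex from every pool, consider the event that their stubs are paired in the fixed way, with the $e$ remaining stubs paired to vertex $1$. Its probability is
\[
(1+o(1))L^{-(k-1)}(D_1/L)^e=n^{-(k-1)(1+a)+o(1)}.
\]
The number $X$ of events that occur thus has mean $n^{1-(k-1)a+o(1)}\to\infty$. Since $H$ is connected, distinct choices that share a vertex give incompatible events. For disjoint choices, the joint probability is $1+o(1)$ times the product. So $\mathrm{Var}(X)=o((\EE X)^2)$, and Chebyshev's inequality finishes the proof.
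\end{proof}

\subsection{The case $\tau\ge2$}

Whp the stub-counts have the following properties.
\begin{itemize}
\item[(S1)] $L=(1+o(1))n\mu_n$ and $\max_vD_v\le n\log n$.
\item[(S2)] Any set of at most $n^{1/5}$ vertices holds at most $L/4$ stubs.
\item[(S3)] The vertices with $(\log n)^3\le D_v\le2(\log n)^3$ hold at least $L(\log n)^{-3\tau}$ stubs.
\end{itemize}
For $\tau>2$, (S1) follows from the law of large numbers, and the vertices with $D_v>n^{0.79}$ hold $o(L)$ stubs. For $\tau=2$, truncate at $n\sqrt{\log n}$, which whp changes nothing. The truncated sums have variance $O(n^2\sqrt{\log n})$. So Chebyshev's inequality gives (S1), and shows that the vertices with $D_v>n^{0.79}$ hold $(0.21+o(1))L$ stubs. In both cases (S2) follows, since $n^{1/5}n^{0.79}=o(L)$. Property (S3) is a binomial estimate.

\begin{proof}[Proof of Lemma \ref{lem_near}]
If $D_v\ge(\log n)^3$, pair $\lfloor(\log n)^3/2\rfloor$ stubs of $v$ in turn. By (S2), each gives a new neighbour with conditional probability at least $1/2$. So whp all such vertices have degree at least $(\log n)^2$.

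Explore breadth-first from a vertex $x$. Stop on finding a vertex with $D_v\ge(\log n)^3$, or after $\lceil(\log n)^{3\tau+2}\rceil$ pairings. By (S3), the probability of making all these pairings without finding one is at most $e^{-(\log n)^2}$. The probability that two pairings hit previously discovered vertices is at most $n^{-2+o(1)}$. If at most one does, then it affects at most two of the three or more branches at $x$. Since all stub-counts are at least $3$, another branch at least doubles at each level. So the exploration does not run out of stubs, and it has depth $O(\log\log n)$. A union bound over $x$ concludes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_path}]
Let $k$ be the number in the statement. We make $\lfloor\sqrt n\rfloor$ successive attempts, each starting at an untouched vertex with stub-count $d$. An attempt repeatedly pairs a free stub of its current endpoint. It continues as long as the partner belongs to an untouched vertex with stub-count $d$, and succeeds when it has $k$ vertices. Each step continues with conditional probability $(1+o(1))dp(d)/\mu_n\ge p(d)/\mu_n$. So each attempt succeeds with conditional probability at least $n^{-1/3}$, and whp some attempt succeeds.
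\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_good}]
We construct $W$ by pruning. Start with the vertices with $D_v<K$. As long as some other vertex $v$ has $D_v\le n^{1/5}$ and fewer than $D_v/20$ neighbours outside the current set, add it. Let $W$ be the final set and $\C$ its complement.

Call a set $U$ \emph{secluded} if all its stub-counts are at most $n^{1/5}$, and each $y\in U$ with $D_y\ge K$ has fewer than $D_y/20$ neighbours outside $U$. Every set formed during the pruning is secluded, and so is every union of satellites. Write
\[
D(U):=\sum_{y\in U}D_y,\qquad D^+(U):=\sum_{y\in U}D_y\one\{D_y\ge K\}.
\]
Recall from (S1) that $L\ge0.9\,nK^5$.

\emph{Step 1: secluded sets are unlikely.} Suppose that at most $L/40$ pairs have been revealed, that $D(U)\le L/10$, and that at most $2j$ stubs of $U$ are already paired. We claim that
\begin{equation}\label{eq_secluded}
\PP(U\text{ is secluded}\mid\text{revealed pairs})\le\exp\big(j-D^+(U)/10\big).
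\end{equation}
We may assume that all stub-counts in $U$ are at most $n^{1/5}$. Pair in turn the free stubs of the vertices $y\in U$ with $D_y\ge K$. This takes at least $D^+(U)/2-j$ pairings. A pairing gives $y$ a new neighbour outside $U$ unless the partner belongs to $U$ or to a current neighbour of $y$. By (S2), the stubs that are of these kinds or already paired number at most $L(\frac1{20}+\frac1{10}+\frac1{10}+\frac14)=L/2$. So each pairing succeeds with conditional probability at least $1/2$. If $U$ is secluded, there are at most $D^+(U)/20$ successes. Since $(1+e^{-1})/2\le e^{-1/3}$, the exponential Markov inequality gives \eqref{eq_secluded}.

If $D(W)>L/10$, then some set $U$ formed during the pruning has $L/20\le D(U)\le L/10$. Hence $D^+(U)\ge L/20-Kn\ge L/25$. By \eqref{eq_secluded} with $j=0$, such a secluded set exists with probability at most $2^ne^{-L/250}=o(1)$. So whp $D(W)\le L/10$.

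\emph{Step 2: the sum over skeletons.} Define $\hat w(T)$ like $w(T)$, but with $RD_v$ in place of $h_v^2$. We show that
\begin{equation}\label{eq_annealed}
\EE\sum_{T\text{ saturated},\ D(T)\le L/10}\hat w(T)K^{\|T\|}\le2nK^2 .
\end{equation}
Suppose that the vertices $y_0,\dots,y_j$ of $T$ have $c_0,\dots,c_j$ children. There are $\prod_ic_i!$ ways to order the children, and each turns $T$ into a plane tree. So we may sum over plane trees with $j$ edges, of which there are at most $4^j$, and divide by $\prod_ic_i!$.

Fix the plane tree, listed with parents before children. Fix also the root $y_0$ and the values $\ell_1,\dots,\ell_j$ of $\ell$ for the routes. For $i=1,\dots,j$, generate $y_i$ by a walk of $\ell_i+1$ steps from its parent, where each step crosses a uniformly chosen stub of the current vertex. Such a walk follows a given route $(x,v_1,\dots,v_\ell,y)$ with probability at least $1/(D_x\prod_iD_{v_i})$. So the terms of \eqref{eq_annealed} with these data contribute at most
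\begin{equation}\label{eq_walks}
b^j\Big(\frac bR\Big)^{\sum_i\ell_i}\ \EE\bigg[\one_{\mathcal E}\prod_{i=0}^jK^{1+D_{y_i}/K}\frac{D_{y_i}^{c_i}}{c_i!}\bigg].
\end{equation}
Here $\mathcal E$ is the event that the $y_i$ are distinct, that none of them is an interior vertex of a walk, and that $U:=\{y_0,\dots,y_j\}$ is secluded with $D(U)\le L/10$.

For large $K$ and all integers $c\ge0$ we have
\[
K^{1+D/K}\frac{D^c}{c!}\le K^{2+c}\quad\text{if }D<K,\qquad
K^{1+D/K}\frac{D^c}{c!}e^{-D/10}\le K30^ce^{-D/30}\le K^{2+c}K^{-4}\quad\text{if }D\ge K.
\]
Since $\sum_ic_i=j$, the product in \eqref{eq_walks} is at most
\begin{equation}\label{eq_prod}
e^{D^+(U)/10}K^{3j+2}\prod_{i=1}^j\big(\one\{D_{y_i}<K\}+K^{-4}\big).
\end{equation}

Assume first that $j+\sum_i\ell_i\le L/40$, and reveal the pairing along the walks. On $\mathcal E$, the walks pair at most $2j$ stubs of $U$. So by \eqref{eq_secluded}, averaging over the rest of the pairing replaces $e^{D^+(U)/10}$ by $e^j$. Also, on $\mathcal E$, the last step of the $i$th walk reaches an unvisited vertex, and therefore reveals a new pair. The conditional probability that it does so and $D_{y_i}<K$ is at most $Kn/(0.9L)\le2K^{-4}$. Thus the expectation in \eqref{eq_walks} is at most $e^jK^{3j+2}(3K^{-4})^j=K^2(3e/K)^j$.

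Assume next that $j+\sum_i\ell_i>L/40$. As $j\le n$, we have $\sum_i\ell_i\ge L/50$. On $\mathcal E$, the quantity \eqref{eq_prod} is at most
\[
e^{L/100}K^{3j+2}\le K^2K^{-j}\exp(L/100+4n\log K)\le K^2K^{-j}e^{\sum_i\ell_i}.
\]

In both cases the expectation in \eqref{eq_walks} is at most $K^2(3e/K)^je^{\sum_i\ell_i}$. Since $eb/R\le1/2$, the sum over each $\ell_i$ gives a factor at most $2$. The left side of \eqref{eq_annealed} is therefore at most $nK^2\sum_{j\ge0}(24eb/K)^j\le2nK^2$. By Markov's inequality and Step 1, whp
\begin{equation}\label{eq_hat}
\sum_{T\text{ saturated}}\hat w(T)K^{\|T\|}\le n^2 .
\end{equation}
Each satellite $S$ carries a saturated skeleton of short routes, whose weight is at least $1$. So $K^{\|S\|}\le n^2$. In particular $|S|\le2N$, and all stub-counts in $W$ are below $(\log n)^3$.

\emph{Step 3: condition {\rm(C1)}.} We show that $h_v^2\ge RD_v$ for all $v\in\C$. This gives (C1), and also $w\le\hat w$, so that \eqref{eq_hat} yields the bound in the lemma.

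If $D_v\le n^{1/5}$, then $D_v\ge K$ and $h_v\ge D_v/20$ by construction, which suffices. If $D_v>n^{1/5}$, pair $\lfloor(D_v\wedge n^{2/3})/2\rfloor$ stubs of $v$ in turn. Each gives a new neighbour of the kind in (S3) with conditional probability at least $\frac12(\log n)^{-3\tau}$. By a Chernoff bound, whp every such $v$ has at least $(D_v\wedge n^{2/3})n^{-o(1)}$ of these neighbours. They lie in $\C$ by Step 2, and their number exceeds $\sqrt{RD_v}$ by (S1).

\emph{Step 4: sparsity.} Whp, every set of $k\le2N$ vertices with stub-counts at most $(\log n)^7$ spans at most $2k$ edges. Indeed, the expected number of exceptions is at most
\[
\sum_{k=1}^{2N}n^k\Big(\frac{2k^2(\log n)^{14}}{L}\Big)^{2k}=o(1).
\]
By Step 2, this applies to every satellite.

Finally, let $A\subseteq\C$ with $|A|\le2N$. A vertex $v\in A$ with $D_v>(\log n)^7$ has $h_v\ge8N$ by Step 3, so it meets at most $h_v/4$ edges inside $A$. The set $A'$ of the remaining vertices of $A$ spans at most $2|A'|\le\frac14\sum_{v\in A'}h_v$ edges, as $h_v\ge R\ge8$. This proves (C2).
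\end{proof}

\end{document}
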